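\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\vol}{\mathrm{V}}
\newcommand{\wh}{\widehat}

\title{Exact upper bounds for the $L^p$ asymmetry of copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $1\le p<\infty$, the largest $L^p$ distance between a bivariate copula and its transpose, and we show that exactly two copulas attain it. We prove that the same constant is the largest $L^p$ distance between a copula and its survival copula, which is attained by exactly four copulas. We also find the maximal value of both kinds of asymmetry when the integral is taken with respect to the copula itself.
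\end{abstract}

\section{Introduction}

Many standard families of copulas are exchangeable or radially symmetric, while many data sets are not. Before a model is chosen, it is therefore common to measure how far a copula $C$ is from its transpose $C^t$ or from its survival copula $\wh C$. The value of such a measure can be interpreted, or normalized to the unit interval, only if its range is known.

For the supremum norm the range was found by Klement and Mesiar \cite{KlMe} and by Nelsen \cite{Ne07}. Both distances are at most $\frac13$, and this bound is exact. Non-exchangeability in the supremum norm was later maximized in every dimension \cite{HaSt}, and the joint range of the two bivariate distances was recently described in \cite{KKMO26}. For metrics based on conditional distributions see \cite{KaFeTr,GrTr}.

The $L^p$ distances were introduced as measures of non-exchangeability by Durante, Klement, Sempi and \'Ubeda-Flores \cite{DuKlSeUb} in 2010, and as measures of radial asymmetry by Dehgani, Dolati and \'Ubeda-Flores \cite{DeDoUb} in 2013. The case $p=2$ underlies the Cram\'er--von Mises tests of symmetry, see \cite{BoCh,GeNeQu,GeNe14}. Upper estimates for these measures follow by integrating the pointwise bounds of \cite{KlMe,Ne07}, and this approach is used for shock model copulas in \cite{KKMO18}. For the class of all copulas it cannot give the exact value, because no copula attains the pointwise bound everywhere, see \cite{KlMe}. As far as we know, the maximum of neither measure has been determined for any finite $p$.

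The main goal of this paper is to solve both problems for all $1\le p<\infty$. We prove that
\begin{equation}\label{eq:K}
\max_C\|C-C^t\|_p^p=\max_C\|C-\wh C\|_p^p=\frac{2a_p^p\,(p+1-3pa_p)}{(p+1)(p+2)},
\qquad a_p=\frac{1}{3+\frac{2}{\sqrt{p(p+1)}}},
\end{equation}
and we list all extremal copulas. They depend on $p$, and none of them is extremal for the supremum norm.

Our starting point is the work of Kokol Bukov\v{s}ek, Moj\v{s}kerc and Stopar \cite{KMS}. By adding up the volumes of a chain of rectangles, they expressed the exact upper bound for copulas with a given diagonal section through a total variation. They also showed that a single copula realizes the largest difference $C(x,y)-C(y,x)$ at all points $x\le y$ simultaneously, and they used it to study asymmetry in the supremum norm. We use this copula to turn the $L^p$ problem into a variational problem for one function of one variable, which we solve by cutting the total variation into horizontal layers. Radial asymmetry admits no such reduction to the diagonal, and for it we estimate the areas of level sets instead.

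The tests in \cite{GeNeQu,GeNe14} also use integrals with respect to $C$. By a total variation argument in the spirit of \cite{KMS} we find the maximal values of these functionals as well. In the quadratic case the maximum is $\frac1{27}$.

The paper has four more sections. Section~\ref{sec:pre} fixes the notation and states the results that we use. Section~\ref{sec:exch} treats non-exchangeability, Section~\ref{sec:rad} radial asymmetry, and Section~\ref{sec:mass} integrals with respect to the copula.

\section{Preliminaries}\label{sec:pre}

We write $\II=[0,1]$, $x\land y=\min\{x,y\}$ and $x^+=\max\{x,0\}$. The words \emph{increasing} and \emph{decreasing} are used in the weak sense. Lebesgue measure on the line and in the plane is denoted by $\lambda$ and $\lambda_2$. The total variation of a function $g$ on $[x,y]$ is denoted by $\tv_x^y(g)$.

\begin{definition}
A \emph{copula} is the restriction to $\II^2$ of the distribution function of a probability measure on $\II^2$ with uniform marginals. We denote the measure of a copula $C$ by $P_C$. The \emph{transpose}, the two \emph{reflections} and the \emph{survival copula} of $C$ are the copulas
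\begin{align*}
C^t(x,y)&=C(y,x), & C^{\sigma_1}(x,y)&=y-C(1-x,y),\\
C^{\sigma_2}(x,y)&=x-C(x,1-y), & \wh C(x,y)&=x+y-1+C(1-x,1-y).
\end{align*}
\end{definition}

For a function $F$ and a rectangle $R=[x,x']\times[y,y']$ we let
$$\vol_F(R)=F(x',y')-F(x,y')-F(x',y)+F(x,y).$$
Copulas are increasing and $1$-Lipschitz in each variable, and they put no mass on horizontal or vertical lines. Hence the difference $F$ of two copulas is $1$-Lipschitz in each variable and vanishes on the boundary of $\II^2$. Moreover,
\begin{equation}\label{eq:vol}
|\vol_F([x,x']\times[y,y'])|\le\min\{x'-x,\,y'-y\},
\end{equation}
since the volume is a difference of two numbers between $0$ and the right-hand side.

\begin{definition}
For $1\le p\le\infty$ the \emph{non-exchangeability} and the \emph{radial asymmetry} of a copula $C$ are
$$\mu_p(C)=\|C-C^t\|_{L^p(\II^2)}\qquad\text{and}\qquad \nu_p(C)=\|C-\wh C\|_{L^p(\II^2)}.$$
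\end{definition}

\begin{theorem}[\cite{KlMe,Ne07}]\label{th:sup}
For any copula $C$ and $x,y\in\II$ we have
\begin{align*}
|C(x,y)-C^t(x,y)|&\le\min\{x,y,1-x,1-y,|x-y|\},\\
|C(x,y)-\wh C(x,y)|&\le\min\{x,y,1-x,1-y,|x-\tfrac12|+|y-\tfrac12|\}.
\end{align*}
In particular, $\mu_\infty(C)\le\frac13$ and $\nu_\infty(C)\le\frac13$.
\end{theorem}

Let $\mathcal H$ be the set of all $1$-Lipschitz functions $h\colon\II\to[0,\infty)$ with $h(0)=h(1)=0$. For a copula $C$ the function $h_C(t)=t-C(t,t)$ belongs to $\mathcal H$, and it carries the same information as the \emph{diagonal section} $t\mapsto C(t,t)$. In the next theorem the lower bound is the Bertino copula, see \cite{FrNe}. The upper bound and item $(ii)$ are \cite[Theorem~3.6 and Proposition~4.3]{KMS}.

\begin{theorem}[\cite{FrNe,KMS}]\label{th:diag}
Let $h\in\mathcal H$, and for $0\le x\le y\le1$ let
$$\underline{b}(x,y)=x-\min_{[x,y]}h,\qquad
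\overline{b}(x,y)=\min\Big\{x,\ y-\tfrac12\big(h(x)+h(y)+\tv_x^y(h)\big)\Big\}.$$
\begin{enumerate}[$(i)$]
\item If $C$ is a copula with $h_C=h$, then $C(x,y)$ and $C(y,x)$ both lie between $\underline b(x,y)$ and $\overline b(x,y)$ for all $x\le y$.
\item There is a copula $C$ with $h_C=h$ such that $C(x,y)=\overline b(x,y)$ and $C(y,x)=\underline b(x,y)$ for all $x\le y$.
\end{enumerate}
\end{theorem}

Finally, $\mathcal F$ denotes the set of all convex, increasing, continuously differentiable functions $\varphi\colon\II\to\RR$ with $\varphi(0)=0$. It contains $t\mapsto t^p$ for every $1\le p<\infty$.

\section{Maximal non-exchangeability}\label{sec:exch}

We begin by rewriting the gap between the two bounds in Theorem~\ref{th:diag}. For a Lipschitz function $g$ on $\II$ and $x\le y$ let
$$m_g(x,y)=\min_{[x,y]}g,\qquad v_g(x,y)=\tfrac12\big(g(x)+g(y)+\tv_x^y(g)\big)-m_g(x,y).$$

\begin{lemma}\label{le:v}
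The function $v_g$ has the following properties:
\begin{enumerate}[$(i)$]
\item $\max_{[x,y]}g-\min_{[x,y]}g\le v_g(x,y)\le\tv_x^y(g)$,
\item $v_g=v_{g\land\ell}+v_{(g-\ell)^+}$ for every $\ell\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: We have $\tv_x^y(g)\ge|g(t)-g(x)|+|g(t)-g(y)|$ for all $t\in[x,y]$. Taking for $t$ a point of maximum gives the first inequality, and a point of minimum gives the second.

$(ii)$: The functions $g\land\ell$ and $(g-\ell)^+$ have sum $g$, and both are increasing functions of $g$. So their minima add up to the minimum of $g$, and their absolute increments add up to the absolute increments of $g$. Passing to common refinements of partitions shows that the total variations add up as well.
\end{proof}

For $h\in\mathcal H$ define a function on the triangle $T=\{(x,y)\in\II^2\colon x\le y\}$ by
$$G_h(x,y)=\min\{m_h(x,y),\ y-x-v_h(x,y)\}.$$
Then $G_h=\overline b-\underline b\ge0$. Theorem~\ref{th:diag} says that
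\begin{equation}\label{eq:gap}
|C(x,y)-C(y,x)|\le G_{h_C}(x,y)\qquad\text{for all }(x,y)\in T,
\end{equation}
and that for every $h\in\mathcal H$ some copula with $h_C=h$ gives equality on the whole of $T$. Maximizing $\mu_p^p$ over all copulas is therefore equivalent to maximizing $2\iint_T G_h^p\,d\lambda_2$ over $\mathcal H$.

For $\varphi\in\mathcal F$ and $a\in[0,\frac13]$ let
$$\Phi_\varphi(a)=\int_0^a\varphi'(s)\big((1-3s)^2-2(a-s)^2\big)\,ds,$$
so that
\begin{equation}\label{eq:dPhi}
\Phi_\varphi'(a)=\varphi'(a)(1-3a)^2-4\int_0^a\varphi'(s)(a-s)\,ds.
\end{equation}
We also let $\tau_a(t)=\min\{t,1-t,a\}$. The following upper bound will turn out to be exact for every $a$.

\begin{proposition}\label{pr:bound}
Let $C$ be a copula with $\mu_\infty(C)=a>0$ and let $\varphi\in\mathcal F$. Then
\begin{equation}\label{eq:bound}
\iint_{\II^2}\varphi(|C-C^t|)\,d\lambda_2\le\Phi_\varphi(a).
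\end{equation}
If $\varphi'>0$ on $(0,1]$ and equality holds, then $|C-C^t|=G_{\tau_a}$ on $T$.
\end{proposition}

\begin{remark}
The two terms of \eqref{eq:dPhi} have the following meaning. We cut $h_C$ at height $\ell$ and let $\ell$ grow. The minimum of the truncated function grows on the intervals where $h_C>\ell$, which is a gain. However, each such interval has two ends, and there the total variation grows, which is a loss. The gain is largest if there is a single interval of maximal length. The convexity of $\varphi$ makes the loss smallest if $h_C$ is as steep as possible.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr:bound}]
Let $h=h_C$ and $m=m_h$. For $\ell\in[0,a]$ write
$$v_\ell=v_{h\land\ell},\qquad G_\ell=G_{h\land\ell}=\min\{m\land\ell,\ y-x-v_\ell\},\qquad J(\ell)=\iint_T\varphi(G_\ell)\,d\lambda_2.$$
By Lemma~\ref{le:v}, $v_\ell$ is increasing in $\ell$ and $v_\ell\le v_h$. Hence $G_a\ge G_h\land a$, and \eqref{eq:gap} gives
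\begin{equation}\label{eq:Ga}
|C-C^t|\le G_a\quad\text{on }T.
\end{equation}
Furthermore, $G_{\ell+\varepsilon}\le G_\ell+\varepsilon$ for $\varepsilon>0$. So the quotients
$$q_\varepsilon=\big(\varphi(G_{\ell+\varepsilon})-\varphi(G_\ell)\big)/\varepsilon$$
are bounded above by $\varphi'(1)$, and the function $J(\ell)-\varphi'(1)\ell$ is decreasing. Since $J(0)=0$, it follows that $J$ is differentiable almost everywhere and
\begin{equation}\label{eq:J}
J(a)\le\int_0^aJ'(\ell)\,d\ell.
\end{equation}

Fix $\ell\in(0,a)$ such that $J'(\ell)$ exists. The open set $U_\ell=\{t\colon h(t)>\ell\}$ is contained in $(\ell,1-\ell)$. Denote the lengths of its components by $L_j$. At a point $(x_0,y_0)\in T$ where $|C-C^t|=a$ we have $G_h\ge a$, so $h\ge a$ on $[x_0,y_0]$ and $y_0-x_0\ge a$. Thus $U_\ell$ has a component $(\alpha,\beta)$ of length greater than $\ell$. Consider the pairwise disjoint sets
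\begin{align*}
T_0&=\{(x,y)\in T\colon m(x,y)>\ell,\ y-x>\ell\},\\
T_1&=\{(x,y)\colon x<\alpha<y<x+\ell\},\\
T_2&=\{(x,y)\colon y-\ell<x<\beta<y\}.
\end{align*}
The last two lie in $T$, because $\ell\le\alpha<\beta\le1-\ell$.

If $m(x,y)\le\ell$, then $G_{\ell+\varepsilon}(x,y)\le G_\ell(x,y)$. If $m(x,y)>\ell$, then $v_\ell(x,y)=0$ and $G_\ell(x,y)=\ell\land(y-x)$, while $G_{\ell+\varepsilon}(x,y)\le(\ell+\varepsilon)\land(y-x)$. Consequently, $q_\varepsilon\le0$ outside $T_0$, and $\limsup_{\varepsilon\searrow0}q_\varepsilon\le\varphi'(\ell)$ on $T_0$. Since at least one $L_j$ exceeds $\ell$, we have
\begin{equation}\label{eq:T0}
\lambda_2(T_0)=\tfrac12\sum_j\big((L_j-\ell)^+\big)^2\le\tfrac12\Big(\sum_jL_j-\ell\Big)^2\le\tfrac12(1-3\ell)^2.
\end{equation}
Both inequalities are equalities only if $U_\ell=(\ell,1-\ell)$.

Now let $(x,y)\in T_1$. Then $h(\alpha)=\ell$ and $h>\ell$ on $(\alpha,y]$. Lemma~\ref{le:v}$(i)$ gives $v_\ell(x,y)\ge\ell-m(x,y)$, so $y-x-v_\ell(x,y)<m(x,y)\le\ell$. This means that
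$$G_\ell(x,y)=y-x-v_\ell(x,y).$$
The function $h\land\ell$ is constant on $[\alpha,y]$, so $v_\ell(x,y)=v_\ell(x,\alpha)\le\alpha-x$ and therefore $G_\ell(x,y)\ge y-\alpha$. If $0<\varepsilon<h(y)-\ell$, the function $(h\land(\ell+\varepsilon)-\ell)^+$ takes both values $0$ and $\varepsilon$ on $[x,y]$. By Lemma~\ref{le:v} we get $v_{\ell+\varepsilon}(x,y)\ge v_\ell(x,y)+\varepsilon$, and hence $G_{\ell+\varepsilon}(x,y)\le G_\ell(x,y)-\varepsilon$. As $\varphi'$ is increasing,
$$\limsup_{\varepsilon\searrow0}q_\varepsilon(x,y)\le-\varphi'(G_\ell(x,y))\le-\varphi'(y-\alpha).$$
Symmetrically, $\limsup_{\varepsilon\searrow0}q_\varepsilon(x,y)\le-\varphi'(\beta-x)$ on $T_2$. We have
$$\iint_{T_1}\varphi'(y-\alpha)\,d\lambda_2=\iint_{T_2}\varphi'(\beta-x)\,d\lambda_2=\int_0^\ell\varphi'(s)(\ell-s)\,ds.$$
Fatou's lemma, \eqref{eq:T0} and \eqref{eq:dPhi} now imply
$$J'(\ell)\le\varphi'(\ell)\lambda_2(T_0)-2\int_0^\ell\varphi'(s)(\ell-s)\,ds\le\tfrac12\Phi_\varphi'(\ell).$$
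Together with \eqref{eq:Ga} and \eqref{eq:J} this proves \eqref{eq:bound}.

Suppose that $\varphi'>0$ on $(0,1]$ and that equality holds in \eqref{eq:bound}. Then equality holds in \eqref{eq:T0} for almost every $\ell\in(0,a)$, so $h\land a=\tau_a$. Equality also holds in \eqref{eq:Ga} almost everywhere, and thus everywhere by continuity.
\end{proof}

We next describe the copulas that attain the bound. For $a\in(0,\frac13]$ let $S_a$ be the copula whose mass lies on the two segments
$$\Gamma_a=\{(u,u+a)\colon0\le u\le1-a\}\cup\{(1-u,u)\colon0\le u\le a\},$$
uniformly with respect to $u$. It is a shuffle of the minimum copula, given explicitly by
$$S_a(x,y)=\min\{x,(y-a)^+\}+(x+(y\land a)-1)^+.$$

\begin{lemma}\label{le:S}
The copula $S_a$ has the following properties:
\begin{enumerate}[$(i)$]
\item $\wh{S_a}=S_a^t$, and for $(x,y)\in T$ we have
$$S_a(x,y)-S_a(y,x)=G_{\tau_a}(x,y)=\big(\min\{x,\,1-y,\,a,\,y-x,\,y-a,\,1-a-x\}\big)^+,$$
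\item $\mu_\infty(S_a)=a$, and $\lambda_2(\{|S_a-S_a^t|>s\})=(1-3s)^2-2(a-s)^2$ for $0\le s<a$,
\item if $C_1$ and $C_2$ are copulas with $C_1-C_2=S_a-S_a^t$, then $C_1=S_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: The maps $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(y,x)$ send $P_{S_a}$ to the same measure, so $\wh{S_a}=S_a^t$. Let $x\le y$ and $m=m_{\tau_a}(x,y)=\min\{x,1-y,a\}$. The formula for $S_a$ gives $S_a(y,x)=x-m$. If $y\le a$ or $x\ge1-a$, then $S_a(x,y)=S_a(y,x)$ and $v_{\tau_a}(x,y)=y-x$, so all three expressions vanish. Otherwise $S_a(x,y)=\min\{x,y-a\}$ and $v_{\tau_a}(x,y)=a-m$, so all three are equal to $\min\{m,\,y-x-a+m\}$.

$(ii)$: By $(i)$ we have $G_{\tau_a}\le a$, and for $0\le s<a$
\begin{equation}\label{eq:level}
\{G_{\tau_a}>s\}=\{(x,y)\colon s<x<1-a-s,\ a+s<y<1-s,\ y-x>s\}.
\end{equation}
This is a square with side $1-a-2s$ from which a right isosceles triangle with legs $1-2a-s$ has been removed. Its area is
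$$(1-a-2s)^2-\tfrac12(1-2a-s)^2=\tfrac12(1-3s)^2-(a-s)^2>0.$$

$(iii)$: The set $\Gamma_a$ meets its transpose in finitely many points, so $P_{S_a^t}(\Gamma_a)=0$. Hence $P_{C_1}(\Gamma_a)=1+P_{C_2}(\Gamma_a)$, which forces $P_{C_2}(\Gamma_a)=0$. It follows that $P_{C_1}$ agrees with $P_{S_a}$ on subsets of $\Gamma_a$, and so $C_1=S_a$.
\end{proof}

Thus, among all copulas with a given value of $\mu_\infty$, one copula maximizes every convex functional of the above type.

\begin{theorem}\label{th:convex}
Let $a\in(0,\frac13]$ and $\varphi\in\mathcal F$. Then
$$\max\Big\{\iint_{\II^2}\varphi(|C-C^t|)\,d\lambda_2\colon C\text{ a copula},\ \mu_\infty(C)=a\Big\}=\Phi_\varphi(a).$$
The maximum is attained by $S_a$ and $S_a^t$. If $\varphi'>0$ on $(0,1]$, it is attained by no other copula.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:S}$(ii)$ the copulas $S_a$ and $S_a^t$ give equality in \eqref{eq:bound}. If $C$ gives equality and $\varphi'>0$ on $(0,1]$, then $|C-C^t|=G_{\tau_a}$ on $T$. The set $\{G_{\tau_a}>0\}$ is convex by \eqref{eq:level}, so $C-C^t$ has constant sign on it. Hence $C-C^t=\pm(S_a-S_a^t)$, and Lemma~\ref{le:S}$(iii)$ gives $C=S_a$ or $C^t=S_a$.
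\end{proof}

It remains to choose the best $a$. For $1\le p<\infty$ we write $\Phi_p$ for the function $\Phi_\varphi$ with $\varphi(t)=t^p$, and we let
$$\kappa=\frac2{\sqrt{p(p+1)}},\qquad a_p=\frac1{3+\kappa},\qquad K_p=\left(\frac{2a_p^p\,(p+1-3pa_p)}{(p+1)(p+2)}\right)^{1/p}.$$
This brings us to the first of our two main theorems.

\begin{theorem}\label{th:mu}
Let $1\le p<\infty$. For any copula $C$ we have $\mu_p(C)\le K_p$. Equality holds if and only if $C=S_{a_p}$ or $C=S_{a_p}^t$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:dPhi} reads
\begin{equation}\label{eq:dPhip}
\Phi_p'(a)=pa^{p-1}\big((1-3a)^2-\kappa^2a^2\big),
\end{equation}
so $a_p$ is the only point of maximum of $\Phi_p$ on $[0,\frac13]$. Integration gives
$$\Phi_p(a)=a^p\Big(1-\frac{6p}{p+1}\,a+\frac{p}{p+2}\,(9-\kappa^2)a^2\Big).$$
Since $(9-\kappa^2)a_p^2=6a_p-1$, we obtain $\Phi_p(a_p)=K_p^p$. Now apply Theorem~\ref{th:convex}.
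\end{proof}

The same constant measures how much of a copula is left undetermined by its diagonal section.

\begin{corollary}
If copulas $C_1$ and $C_2$ have the same diagonal section, then $\|C_1-C_2\|_p\le K_p$, and this bound is exact.
\end{corollary}

\begin{proof}
Let $C$ be the copula from Theorem~\ref{th:diag}$(ii)$ for $h=h_{C_1}$. Then $|C_1-C_2|\le|C-C^t|$ everywhere, so Theorem~\ref{th:mu} applies. The pair $S_{a_p}$, $S_{a_p}^t$ gives equality.
\end{proof}

\begin{example}
For $p=1$ and $p=2$ we have
$$a_1=\frac{3-\sqrt2}7,\quad K_1=\frac{9+4\sqrt2}{147},\qquad a_2=\frac{9-\sqrt6}{25},\quad K_2^2=\frac{393+48\sqrt6}{31250}.$$
The table compares $K_p$ with the estimates obtained by integrating the bounds in Theorem~\ref{th:sup}. It also lists $\mu_p(S_{1/3})$, which by Theorem~\ref{th:convex} is the largest value of $\mu_p$ among the copulas that maximize $\mu_\infty$.
\begin{center}
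\begin{tabular}{c|ccccc}
$p$ & $a_p$ & $K_p$ & $\mu_p(S_{1/3})$ & estimate for $\mu_p$ & estimate for $\nu_p$\\ \hline
$1$ & $0.2265$ & $0.0997$ & $0.0864$ & $0.1111$ & $0.1389$\\
$2$ & $0.2620$ & $0.1278$ & $0.1200$ & $0.1361$ & $0.1632$
\end{tabular}
\end{center}
As $p\to\infty$, both $a_p$ and $K_p$ tend to $\frac13$.
\end{example}

\begin{remark}
The older quasi-copula bound from \cite{NQRU} corresponds to replacing $v_h$ by the oscillation of $h$. The oscillation also satisfies Lemma~\ref{le:v}, so it could serve in the proof of \eqref{eq:bound}, but only the total variation makes \eqref{eq:gap} exact for every diagonal section. For $p=1$ the reduction leads to the linear functional $\iint_T(C-C^t)\,d\lambda_2=\frac12\iint(x-y)|x-y|\,dP_C$. This single case is thus a transport problem with a concave-convex cost, of the kind studied in \cite{RuUc}.
\end{remark}

\section{Maximal radial asymmetry}\label{sec:rad}

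Since $\wh{S_a}=S_a^t$, we have $\nu_p(S_{a_p})=K_p$. In this section we prove that no copula has a larger radial asymmetry. The difference $C-\wh C$ has no prescribed curve of zeros, so Theorem~\ref{th:diag} does not apply. We proceed as follows:
\begin{itemize}
\item we enclose each level set of $C-\wh C$ in a rectangle, and relate the rectangles at different levels (Lemma~\ref{le:ab}),
\item we bound the area of a level set in terms of its rectangle (Proposition~\ref{pr:area}),
\item we integrate over the levels (Proposition~\ref{pr:int}) and optimize (Lemma~\ref{le:opt}).
\end{itemize}

Fix a copula $C$ with $a=\nu_\infty(C)>0$. We move the origin to the centre of the square and define on $[-\frac12,\frac12]^2$ the function
$$D(x,y)=(C-\wh C)(x+\tfrac12,\,y+\tfrac12).$$
It satisfies $D(-z)=-D(z)$. Replacing $C$ by $C^{\sigma_1}$, $C^{\sigma_2}$ or $\wh C$ replaces $D(x,y)$ by $D(x,-y)$, $D(-x,y)$ or $D(-x,-y)$, respectively. Writing $|z|=|z_1|+|z_2|$, we have
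\begin{equation}\label{eq:sep}
D(z)+D(z')=D(z)-D(-z')\le|z+z'|.
\end{equation}
For $0<s<a$ the set $E_s=\{z\colon D(z)>s\}$ is open and nonempty, and
\begin{equation}\label{eq:layer}
\nu_p(C)^p=2\int_0^aps^{p-1}\lambda_2(E_s)\,ds.
\end{equation}

For $i=1,2$ define $g_i^+(s)$ and $g_i^-(s)$ so that $s+g_i^\pm(s)$ is the distance from $E_s$ to the side $z_i=\pm\frac12$ of the square. The function $D$ vanishes on the boundary and is $1$-Lipschitz in each variable, so the functions $g_i^\pm$ are non-negative and increasing. Let
$$\alpha_i(s)=\min\{g_i^-(s),g_i^+(s),s\},\qquad\beta_i(s)=\max\{g_i^-(s),g_i^+(s)\}\land a,$$
and $r(s)=\alpha_1(s)+\alpha_2(s)$.

\begin{lemma}\label{le:ab}
For $s,t\in(0,a)$ and $i=1,2$ the following hold:
\begin{enumerate}[$(i)$]
\item $0\le\alpha_i(s)\le s\le\beta_i(s)\le a$,
\item if $\beta_i(t)<s$, then $\alpha_i(s)\ge t$,
\item $r(s)\le1-3a$.
\end{enumerate}
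\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:cover}
g_i^-(s)\ge t\quad\text{or}\quad g_i^+(t)\ge s.
\end{equation}
We may take $i=1$. Let $z\in E_s$ and $z'\in E_t$, and put $u=\frac12+z_1$ and $u'=\frac12-z_1'$. For $F=C-\wh C$ and suitable $v,v'\in\II$ we have $F(u,v)=D(z)>s$ and $F(u',v')=D(-z')<-t$. Let $u_0=u\land u'$. Since $F$ vanishes on the boundary, \eqref{eq:vol} gives $F(u_0,v)-F(u_0,v')\le u_0$. Hence
$$s+t<F(u,v)-F(u',v')\le u_0+|u-u'|=\max\{u,u'\}.$$
Taking infima over $z$ and $z'$ gives $\max\{s+g_1^-(s),\,t+g_1^+(t)\}\ge s+t$, which is \eqref{eq:cover}.

$(i)$: The inequality $\beta_i(s)\ge s$ is \eqref{eq:cover} with $t=s$. The others are clear.

$(ii)$: By assumption $g_i^+(t)<s$ and $g_i^-(t)<s$. Applying \eqref{eq:cover} to the pairs $(s,t)$ and $(t,s)$ we get $g_i^-(s)\ge t$ and $g_i^+(s)\ge t$. Also $s>\beta_i(t)\ge t$.

$(iii)$: Choose $z$ with $D(z)=a$. Then $|z|\ge a$ by \eqref{eq:sep}. If we change one coordinate of $z$ by less than $a-s$, we stay in $E_s$. So $\alpha_i(s)\le\frac12-|z_i|-a$, and $r(s)\le1-|z|-2a\le1-3a$.
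\end{proof}

The next lemma is a continuous planar relative of the isoperimetric inequality for grids, see \cite{BoLe}. We give a direct proof.

\begin{lemma}\label{le:iso}
Let $s,\xi,\eta>0$ and let $E\subseteq[-\xi,\xi]\times[-\eta,\eta]$ be an open set such that $|z+z'|>2s$ for all $z,z'\in E$. Then $\lambda_2(E)\le\frac12(\xi+\eta-s)^2$.
\end{lemma}

\begin{proof}
We use the following fact. If $A$ and $B$ are nonempty measurable subsets of an interval $[-k,k]$, and $|x+x'|\ge d>0$ for all $x\in A$ and $x'\in B$, then
\begin{equation}\label{eq:1d}
\lambda(A)+\lambda(B)\le2k-d.
\end{equation}
Indeed, the points of $[-k,k]$ whose distance from $A$ lies in $(0,d)$ form a set of measure at least $d$, and the three sets consisting of these points, of $A$, and of $-B$ are disjoint.

Let $Y$ be the projection of $E$ to the second axis and let $L=\lambda(Y)$. Suppose first that $L\le2\eta-2s$. The vertical sections of $E$ at $x$ and $-x$ have total measure at most $2\eta-2s$. This follows from \eqref{eq:1d} if both are nonempty, and from the assumption on $L$ otherwise. Hence
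$$\lambda_2(E)\le2\xi(\eta-s)\le\tfrac12(\xi+\eta-s)^2.$$

Suppose now that $L>2\eta-2s$. Let $j\mapsto y(j)$ be the increasing measure-preserving parametrization of $Y$, defined for almost all $j\in(0,L)$. Then $-\eta+j\le y(j)\le\eta-L+j$, so $|y(j)+y(L-j)|\le2\eta-L$. We apply \eqref{eq:1d} with $d=2s-2\eta+L$ to the horizontal sections of $E$ at $y(j)$ and $y(L-j)$. Their total measure is at most $2(\xi+\eta-s)-L$. Integration over $j$ gives
$$\lambda_2(E)\le\tfrac12L\big(2(\xi+\eta-s)-L\big)\le\tfrac12(\xi+\eta-s)^2.\qedhere$$
\end{proof}

\begin{proposition}\label{pr:area}
Let $0<s<a$ and $e_i=\beta_i(s)-\alpha_i(s)-s$. Then
$$\lambda_2(E_s)\le\tfrac12\big(1-3s-r(s)\big)^2-e_1^+e_2^+.$$
\end{proposition}

\begin{proof}
We omit the argument $s$ of $\alpha_i$ and $\beta_i$. By \eqref{eq:sep} we have $|z+z'|>2s$ for all $z,z'\in E_s$. Reflections in the coordinate axes preserve this property, so we may assume that $E_s$ lies in the rectangle
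$$R=\prod_{i=1}^2\big[-\tfrac12+s+\beta_i,\ \tfrac12-s-\alpha_i\big].$$
Since $\alpha_i\le\beta_i$, Lemma~\ref{le:iso} applies with $\xi=\frac12-s-\alpha_1$ and $\eta=\frac12-s-\alpha_2$. This proves the claim if $e_1^+e_2^+=0$.

Suppose that $e_1,e_2>0$ and let $u_i=1-3s-2\alpha_i$. The sides of $R$ have lengths $u_i-e_i$. Let $R'$ be the rectangle with centre $c=(\frac s2,\frac s2)$ and the same lower left vertex as $R$. Its sides have lengths $1-s-2\beta_i=u_i-2e_i$, which are positive because $s<a$ and $\beta_i\le a\le\frac13$. In particular, $R'\subseteq R$. As $|2c|=2s$, the points $z$ and $2c-z$ cannot both belong to $E_s$. So $E_s$ covers at most one half of $R'$, and
\begin{equation}\label{eq:half}
\lambda_2(E_s)\le\lambda_2(R)-\tfrac12\lambda_2(R')=\tfrac12u_1u_2-e_1e_2.
\end{equation}
Finally, $u_1u_2\le\frac14(u_1+u_2)^2=(1-3s-r(s))^2$.
\end{proof}

In the rest of the section we fix $1\le p<\infty$ and let
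$$\gamma=\frac{p+2}{2(p+1)},\qquad\Delta(a)=\frac ap-\gamma(1-3a).$$

\begin{proposition}\label{pr:int}
We have
$$\nu_p(C)^p\le\Phi_p(a)+2\int_0^aps^{p-1}\,r(s)\big(\Delta(a)-2(a-s)\big)\,ds.$$
\end{proposition}

\begin{proof}
Fix $s$ and write $b=a-s$ and $r=r(s)$. Since $e_i^+\le b$, we have $(b-e_1^+)(b-e_2^+)\ge0$, and therefore
$$e_1^+e_2^+\ge b(e_1+e_2)-b^2=b^2-br-b\sum_{i=1}^2(a-\beta_i(s)).$$
Proposition~\ref{pr:area} and the identity $1-3s=1-3a+3b$ give
\begin{equation}\label{eq:lin}
\lambda_2(E_s)\le\tfrac12(1-3s)^2-b^2-r\big(1-3a+2b-\tfrac r2\big)+b\sum_{i=1}^2(a-\beta_i(s)).
\end{equation}
We insert this into \eqref{eq:layer}. The first two terms contribute $\Phi_p(a)$. For the last term we use Lemma~\ref{le:ab}$(ii)$ and Fubini's theorem:
\begin{align*}
\int_0^apt^{p-1}(a-t)(a-\beta_i(t))\,dt&=\iint_{\beta_i(t)<s<a}pt^{p-1}(a-t)\,ds\,dt\\
&\le\int_0^a\int_0^{\alpha_i(s)}pt^{p-1}(a-t)\,dt\,ds\\
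&=\int_0^a\alpha_i(s)^p\Big(a-\frac{p\,\alpha_i(s)}{p+1}\Big)\,ds.
\end{align*}
Since $\alpha_i\le s$ and $\alpha_1^2+\alpha_2^2\ge\frac12r^2$, we have
$$\sum_{i=1}^2\alpha_i^p\Big(a-\frac{p\,\alpha_i}{p+1}\Big)\le ps^{p-1}\,r\Big(\frac ap-\frac r{2(p+1)}\Big).$$
It follows that
$$\nu_p(C)^p\le\Phi_p(a)+2\int_0^aps^{p-1}\,r(s)\Big(\frac ap+\frac{p\,r(s)}{2(p+1)}-(1-3a)-2(a-s)\Big)\,ds.$$
By Lemma~\ref{le:ab}$(iii)$ the expression in the large parentheses is at most $\Delta(a)-2(a-s)$.
\end{proof}

The error term in Proposition~\ref{pr:int} can be positive only for $a>a_p$. We now check that it is then smaller than the amount by which $\Phi_p$ has dropped.

\begin{lemma}\label{le:opt}
We have $\Delta(a_p)<0$. For every $a\in(0,\frac13]$ with $a\ne a_p$ we have
$$\Phi_p(a)+2(1-3a)\int_0^aps^{p-1}\big(\Delta(a)-2(a-s)\big)^+\,ds<K_p^p.$$
\end{lemma}

\begin{proof}
Write $1-3a=\zeta\kappa a$ and $\omega=1/(p\gamma\kappa)$. Then $a=a_p$ corresponds to $\zeta=1$, and
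$$\Delta(a)=\gamma\kappa a(\omega-\zeta),\qquad\omega^2=\frac{(p+1)^3}{p(p+2)^2}=1-\frac{p^2+p-1}{p(p+2)^2}<1.$$
So $\Delta(a_p)<0$. If $\zeta\ge\omega$, the integral vanishes, and the claim follows because $a_p$ is the only point of maximum of $\Phi_p$.

Assume that $0\le\zeta<\omega$, so that $a>a_p$. For $j=1,2$ let $k_j(s)=H_j(1-(a-s)/L_j)^+$, where
\begin{align*}
H_1&=2\gamma\kappa^2a^2\zeta(\omega-\zeta), & L_1&=\tfrac12\gamma\kappa a(\omega-\zeta),\\
H_2&=\kappa^2a^2(1-\zeta^2), & L_2&=a-a_p=\frac{\kappa a(1-\zeta)}{3+\kappa}.
\end{align*}
Then $k_1(s)=2(1-3a)(\Delta(a)-2(a-s))^+$. The function $\kappa^2s^2-(1-3s)^2$ is concave, and $k_2$ is its chord over $[a_p,a]$. By \eqref{eq:dPhip} we get $K_p^p-\Phi_p(a)\ge\int_0^aps^{p-1}k_2(s)\,ds$. It therefore suffices to prove that
\begin{equation}\label{eq:ramp}
\int_0^aps^{p-1}\big(k_2(s)-k_1(s)\big)\,ds>0.
\end{equation}

We have $H_1\le H_2$, since $\gamma\le1$, $2\zeta\le1+\zeta$ and $\omega-\zeta\le1-\zeta$. We claim that also
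\begin{equation}\label{eq:ratio}
\frac{H_1L_1}{H_2L_2}=\gamma^2(3+\kappa)\cdot\frac\zeta{1+\zeta}\cdot\Big(\frac{\omega-\zeta}{1-\zeta}\Big)^2<1.
\end{equation}
The second factor is less than $\frac12$ and the third is less than $1$. If $p\ge2$, then $\gamma\le\frac23$ and $\kappa<1$, so the first factor is less than $2$ and \eqref{eq:ratio} holds. Let $1\le p\le2$. The first factor is at most $\frac9{16}(3+\sqrt2)<\frac52$. If $\zeta\le\frac23$, the second factor is at most $\frac25$, and we are done. Otherwise we use the identity
$$8p(p+2)^2-9(p+1)^3=(p-1)(9+4p-p^2)\ge0,$$
which gives $\omega^2\le\frac89$ and $\omega<0.95$. For $\zeta>\frac23$ we then have $\frac{\omega-\zeta}{1-\zeta}=1-\frac{1-\omega}{1-\zeta}<0.85$, and $\frac52\cdot\frac12\cdot0.85^2<1$. This proves \eqref{eq:ratio}.

The function $k_2-k_1$ is non-positive on $[0,a_p]$, concave on $[a_p,a]$, and non-negative at $a$. So there is $s_0\in[a_p,a]$ such that it is non-positive on $[0,s_0]$ and non-negative on $[s_0,a]$. Since $ps^{p-1}$ is increasing, the integral in \eqref{eq:ramp} is at least
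$$ps_0^{p-1}\int_0^a(k_2-k_1)\,ds\ge\tfrac12ps_0^{p-1}(H_2L_2-H_1L_1)>0.\qedhere$$
\end{proof}

We can now prove our second main theorem, which completes the proof of \eqref{eq:K}.

\begin{theorem}\label{th:nu}
Let $1\le p<\infty$ and $S=S_{a_p}$. For any copula $C$ we have $\nu_p(C)\le K_p$. Equality holds if and only if $C$ is one of the copulas $S$, $\wh S$, $S^{\sigma_1}$, $S^{\sigma_2}$.
\end{theorem}

\begin{proof}
We may assume that $a=\nu_\infty(C)>0$. Proposition~\ref{pr:int}, Lemma~\ref{le:ab}$(iii)$ and Lemma~\ref{le:opt} give $\nu_p(C)\le K_p$. The four listed copulas attain the bound by Lemma~\ref{le:S}.

Suppose that $\nu_p(C)=K_p$. Then $a=a_p$, and $r=0$ almost everywhere because $\Delta(a_p)<0$. The functions $\alpha_i$ are increasing, so they vanish on $(0,a)$, and Lemma~\ref{le:ab}$(ii)$ gives $\beta_i=a$ on $(0,a)$. Since the functions $g_i^\pm$ are increasing, for each $i$ one of them vanishes identically. Replacing $C$ by $C^{\sigma_1}$, $C^{\sigma_2}$ or $\wh C$ if necessary, we may assume that $g_1^+=g_2^+=0$. Then no reflection is needed in the proof of Proposition~\ref{pr:area}, and $R=[-\frac12+s+a,\frac12-s]^2$. By \eqref{eq:layer}, equality holds in \eqref{eq:half} for almost every $s$.

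Fix such an $s$. Then $E_s$ contains almost all of $R\setminus R'$, and it contains $z$ or $2c-z$ for almost all $z\in R'$. By continuity, $D\ge s$ on $R\setminus R'$ and
\begin{equation}\label{eq:either}
\max\{D(z),D(2c-z)\}\ge s\qquad\text{for all }z\in R'.
\end{equation}
In particular, $D(c)\ge s$. Suppose that $z,z+w\in R'$ and $D(z)\ge s$, where $w_1+w_2>0$ and $|w_1|,|w_2|\le s$. By \eqref{eq:sep},
$$D(z)+D(2c-z-w)\le|2c-w|=2s-w_1-w_2<2s.$$
So $D(2c-z-w)<s$, and \eqref{eq:either} gives $D(z+w)\ge s$. Moving from $c$ along a segment in small steps, we conclude that $D\ge s$ at every point $(x,y)\in R'$ with $x+y>s$.

Let $D_0$ be the function $D$ that belongs to the copula $S^{\sigma_2}$. By \eqref{eq:level}, the set $\{D_0>s\}$ consists of the interior points of $R$ with $x+y>s$. We have shown that $D\ge s$ on this set for almost every $s\in(0,a)$, so $D^+\ge D_0^+$. These two continuous functions have the same $L^p$ norm, hence they are equal, and $D=D_0$ because $D$ and $D_0$ are odd. For $C_1=C^{\sigma_2}$ this means that $C_1-\wh{C_1}=S-S^t$, so $C_1=S$ by Lemma~\ref{le:S}$(iii)$.
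\end{proof}

\begin{remark}
The maximal $L^p$ distance between a copula and its image is now known for every symmetry of the square. Reflection in the opposite diagonal is conjugate to transposition by $\sigma_1$, so its constant is again $K_p$. The remaining four nontrivial symmetries interchange the two Fr\'echet--Hoeffding bounds, whose distance is the largest possible. We do not know whether the stronger Theorem~\ref{th:convex} holds for radial asymmetry.
\end{remark}

\section{Asymmetry with respect to the mass of a copula}\label{sec:mass}

We finally replace Lebesgue measure by $P_C$. Here a single argument covers both kinds of asymmetry, and it bounds the whole distribution of the difference. As in \cite{KMS}, we choose disjoint rectangles whose volumes add up to a total variation.

\begin{proposition}\label{pr:mass}
Let $C$ be a copula, let $C'$ be $C^t$ or $\wh C$, and let $a=\|C-C'\|_\infty$. Then
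$$P_C\big(\{|C-C'|>s\}\big)\le1-3s\qquad\text{for all }0<s<a.$$
For $C=S_a$ equality holds for all these $s$.
\end{proposition}

\begin{proof}
Let $F=C-C'$ and let $R$ be the smallest closed rectangle that contains the open set $\{|F|>s\}$. Then $R\subseteq[s,1-s]^2$, we have $|F|\le s$ on the boundary of $R$, and each side of $R$ contains a point where $|F|=s$.

The symmetry of the square that takes $P_C$ to $P_{C'}$ changes the sign of $F$, so it preserves $R$. This has two consequences. First, $P_C(R)=P_{C'}(R)$. Second, the values $d_1,d_2,d_3,d_4$ of $F$ at consecutive vertices of $R$ satisfy $d_3=-d_1$ and $d_4=-d_2$. For $C'=C^t$ we use here that two opposite vertices lie on the diagonal, where $F=0$.

The lines through the sides of $R$ cut $\II^2\setminus R$ into four corner rectangles and four strips. Since $F$ vanishes on the boundary of $\II^2$, the $F$-volumes of the corner rectangles are $\pm d_i$. We cut each strip in two, perpendicularly to the adjacent side of $R$, at a point of that side where $F=\sigma s$ with $\sigma=\pm1$. If the values at the ends of the side are $d_i$ and $d_{i+1}$, with indices modulo $4$, the absolute $F$-volumes of the two pieces add up to
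$$|\sigma s-d_i|+|\sigma s-d_{i+1}|\ge2s-|d_i+d_{i+1}|.$$
For any rectangle $Q$ we have $|\vol_F(Q)|\le P_C(Q)+P_{C'}(Q)$. Summing over the twelve rectangles, we obtain
\begin{align*}
2\big(1-P_C(R)\big)&\ge8s+2|d_1|+2|d_2|-2|d_1+d_2|-2|d_1-d_2|\\
&=8s+2|d_1|+2|d_2|-4\max\{|d_1|,|d_2|\}\\
&\ge8s-2\max\{|d_1|,|d_2|\}\ge6s.
\end{align*}
Hence $P_C(R)\le1-3s$.

For $C=S_a$, Lemma~\ref{le:S}$(i)$ gives $|F(u,u+a)|=\min\{u,a,1-a-u\}$ on the first segment of $\Gamma_a$ and $|F(1-u,u)|=u$ on the second. So the set $\{|F|>s\}$ has mass $(1-a-2s)+(a-s)=1-3s$.
\end{proof}

\begin{theorem}\label{th:mass}
For every $0<p<\infty$ we have
$$\max_C\iint_{\II^2}|C-C^t|^p\,dP_C=\max_C\iint_{\II^2}|C-\wh C|^p\,dP_C=\frac1{3^p(p+1)},$$
where $C$ runs over all copulas. Both maxima are attained by $S_{1/3}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:mass} and Theorem~\ref{th:sup} each integral is at most
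$$\int_0^{1/3}ps^{p-1}(1-3s)\,ds=\frac1{3^p(p+1)},$$
with equality for $C=S_{1/3}$.
\end{proof}

For $p=2$, Theorems~\ref{th:mu}, \ref{th:nu} and~\ref{th:mass} give the exact ranges of the Cram\'er--von Mises functionals of both kinds of asymmetry. The range is $[0,K_2^2]$, where $K_2^2\approx0.01634$, for the integral with respect to Lebesgue measure, and $[0,\frac1{27}]$ for the integral with respect to the copula. All intermediate values occur, since these functionals are continuous along the segment joining an extremal copula to the independence copula.

\end{document}
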